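\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\paths}{{\mathcal K}}
\newcommand{\saws}{{\mathcal W}}
\newcommand{\loops}{{\mathcal L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\sc A short proof of the edge estimate for planar loop-erased random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lawler showed that a loop-erased walk crossing a square of side length about
$2n$ passes through the central edge with probability comparable to
$n^{-3/4}$. We give a short, self-contained proof that uses no Brownian motion,
conformal invariance or coupling. A reflection reduces the main estimate to
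the measure of the loops that meet both halves of the real axis, and this is
computed with a combinatorial formula of Kac.
\end{abstract}

\section{Introduction}

Erasing the loops of a simple random walk in the order in which they appear
leaves a self-avoiding path, the loop-erased random walk. This paper gives a
new proof of the sharp one-edge estimate for this path on $\Z^2=\Z+i\Z$. We
state the estimate first, in the notation of \cite{Lawler}.

For $n\geq 1$, set\footnote{This is the definition in the published version of
\cite{Lawler}. The range of $j$ is misprinted in the first preprint.}
\[ A_n=\{j+ik\in\Z^2:\ -n<j<n+1,\ -n<k<n\}. \]
A nearest neighbor path $\omega=[\omega_0,\ldots,\omega_k]$ has length
$|\omega|=k$ and weight $p(\omega)=4^{-k}$. It belongs to $\paths_n$ if it
starts on the left side $\{\Re z=-n\}$, ends on the right side
$\{\Re z=n+1\}$, and has all its other vertices in $A_n$. Write $L(\omega)$ for
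its chronological loop erasure and $\saws_n$ for the set of self-avoiding paths
in $\paths_n$. For $\eta\in\saws_n$, put
\[ \hat p_n(\eta)=\sum_{\omega\in\paths_n,\ L(\omega)=\eta}p(\omega). \]
Finally, $\saws_n^*$ consists of those $\eta\in\saws_n$ that traverse the edge
$e=\{0,1\}$, in one direction or the other. Throughout, $c$ is a finite
absolute constant that may change from line to line, and $a_n\asymp b_n$ means
that $c^{-1}b_n\leq a_n\leq c\,b_n$ for all $n\geq1$.

\begin{theorem}[Lawler \cite{Lawler}]\label{main}
\[ \sum_{\eta\in\saws_n^*}\hat p_n(\eta)\asymp n^{-3/4}. \]
\end{theorem}

The exponent was first established, in the sense of logarithmic asymptotics, by
Kenyon \cite{Kenyon} using dimers. Masson \cite{Masson} derived it again from
convergence to $SLE_2$. Lawler obtained the bound up to constants from an
identity involving the measure of random walk loops with odd winding number.
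The hard part of his proof is the estimate of that measure. It requires a
computation for the Brownian loop measure, the strong approximation of random
walk loops by Brownian loops from \cite{LT}, and a second coupling for the loops
that come near the origin. Bene\v{s}, Lawler and Viklund \cite{BLV} refined this
method to get asymptotics in general domains; see also the survey
\cite{Topics}. Winding loops can also be treated with Budd's enumeration by
elliptic functions \cite{Budd}, or with the asymptotics for determinants of
Laplacians due to Izyurov and Khristoforov \cite{IK}.

None of these results is used here. Apart from elementary linear algebra and
plane topology, we need only the gambler's ruin formula, Doob's inequality, and
the bound $\Prob\{S_j=z\}\leq c/j$ for simple random walk $S$ on $\Z^2$. The
proof has three steps.
\begin{itemize}
\item The sum in Theorem \ref{main} equals
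$\frac14h_n^2\exp\{m(\loops_n)\}$. Here $h_n$ is a probability of escaping a
half-line, and $m(\loops_n)$ is the measure of the loops in $A_n$ that meet both
$(-\infty,0]$ and $[1,\infty)$.
\item Counting paths up to horizontal translation gives $h_n^2\asymp n^{-1}$.
\item Counting loops up to horizontal translation gives
$m(\loops_n)=\frac14\log n+O(1)$.
\end{itemize}

The first step is a variant of the identity in \cite{Lawler}. The signed
weight, the two topological observations, and the cancellations by reversal and
reflection all come from that paper, which credits the signs to Kenyon (see
\cite[Section 5.7]{KW}). What we add is to apply the reflection to the loop
measure as well. This removes the winding numbers and leaves a quantity that
depends only on the visits of the walk to the real axis. Such a quantity can be
computed by the argument that Kac \cite{Kac} used for the strong Szeg\H{o}
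theorem. The same theorem gives the magnetization of the Ising model, through a
very similar series; see \cite{DIK}.

The estimate in the second step is classical. So is the idea of factoring the
probability of avoiding a line into two half-line probabilities; see
\cite[Section 2.4]{Intersections} and \cite[Section 5.3]{LL}. We do the
factoring in a strip, a choice suggested by Rice's treatment of a cracked strip
\cite{Rice}.

Section \ref{loopsec} recalls three standard formulas, with their proofs. The
three steps are carried out in Sections \ref{identsec}, \ref{escapesec} and
\ref{masssec}.

\section{Loop measure and determinants}\label{loopsec}

A \emph{loop} is a path $l=[l_0,\ldots,l_k]$ with $k\geq1$ and $l_k=l_0$. Our
loops are rooted, with root $l_0$, and the loop measure is $m(l)=p(l)/|l|$.

Let $w$ be a real function on directed edges with $|w|\leq1/4$, and extend it
to paths by multiplication. The constant $1/4$ gives $p$. For finite
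$B\subset\Z^2$, let $w_B$ be the matrix of weights of the edges in $B$ and let
$D_w(B)=\det(I-w_B)$, with $D_w(\emptyset)=1$. The matrix $w_B$ is dominated by
the transition matrix of the walk killed on leaving $B$, so sums over paths in
$B$ converge absolutely. In particular,
\begin{equation}\label{det}
D_w(B)=\exp\Big\{-\sum_{k\geq1}\frac{\operatorname{tr}w_B^k}{k}\Big\}
=\exp\Big\{-\sum_{l\subset B}\frac{w(l)}{|l|}\Big\}.
\end{equation}

Let $\eta=[\eta_0,\ldots,\eta_k]\in\saws_n$ and
$B_j=A_n\setminus\{\eta_1,\ldots,\eta_{j-1}\}$. Each path in $\paths_n$ with
loop erasure $\eta$ is obtained in exactly one way by inserting at each
$\eta_j$, $0<j<k$, a possibly trivial path from $\eta_j$ to itself in $B_j$. By
Cramer's rule, the choices at $\eta_j$ have total weight
$(I-w_{B_j})^{-1}(\eta_j,\eta_j)=D_w(B_{j+1})/D_w(B_j)$. The product
telescopes, and so
\begin{equation}\label{erase}
\sum_{\omega\in\paths_n,\ L(\omega)=\eta}w(\omega)
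=w(\eta)\,\frac{D_w(A_n\setminus\eta)}{D_w(A_n)}.
\end{equation}

Let $r(l)$ be the number of times $0\leq j<|l|$ with $l_j\in\R$. Among the
cyclic shifts of $l$, the proportion rooted on $\R$ is $r(l)/|l|$. Hence, if $f$
is invariant under cyclic shifts and vanishes on loops that miss $\R$, then
\begin{equation}\label{reroot}
\sum_l\frac{f(l)}{|l|}=\sum_{l:\ l_0\in\R}\frac{f(l)}{r(l)},
\end{equation}
provided that $f\geq0$ or the left side converges absolutely.

\section{An identity for the edge probability}\label{identsec}

Let $H_-=(-\infty,0]$ and $H_+=[1,\infty)$. Let $\loops$ be the set of loops
that meet both $H_-$ and $H_+$, and let $\loops_n$ be the set of such loops that
lie in $A_n$. Let $h_n$ be the probability that simple random walk started at
$1$ leaves $A_n$ through the right side without having visited $H_-$.

\begin{theorem}\label{identity}
For every $n\geq1$,
\[ \sum_{\eta\in\saws_n^*}\hat p_n(\eta)=\frac14\,h_n^2\,\exp\{m(\loops_n)\}. \]
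\end{theorem}

\begin{proof}
Call the edges $\{-ki,1-ki\}$, $k\geq1$, \emph{negative}. These are the edges
that cross the vertical ray going down from $1/2$. For $|t|\leq1$, define a
weight $q_t$ by
\[ q_t([0,1])=t/4,\qquad q_t([1,0])=-t/4, \]
with $q_t=-1/4$ on both orientations of the negative edges and $q_t=1/4$ on all
other edges. Write $D_t=D_{q_t}$ and $D=D_p$. We compute in two ways the
derivative at $0$ of the power series
\[ Z(t)=\sum_{\omega\in\paths_n}q_t(\omega). \]

We first check that
\begin{equation}\label{top}
q_t(\eta)=t\,p(\eta),\qquad D_t(A_n\setminus\eta)=D(A_n\setminus\eta)
\qquad\text{for }\eta\in\saws_n^*.
\end{equation}
The curve $\eta$ cuts the rectangle $(-n,n+1)\times(-n,n)$ into a lower
component, on its right, and an upper component, on its left. The segment from
$\frac12-ni$ to $\frac12$ starts in the lower component and changes component at
each negative edge of $\eta$. It reaches $\frac12$ from the right of $\eta$
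exactly when $\eta$ steps from $0$ to $1$. So the number of negative edges in
$\eta$ is even if $\eta$ contains $[0,1]$, and odd if it contains $[1,0]$. This
is the first equality. Next, $\eta$ joins $\frac12$ to the boundary of the
rectangle, so a loop in $A_n\setminus\eta$ has winding number zero about
$\frac12$. Such a loop takes an even number of steps along negative edges and
none along $e$. The second equality now follows from \eqref{det}.

Changing $t$ to $-t$ transposes the matrix of weights, so $D_t(B)$ is an even
function of $t$ for every $B$. Also, $q_t(\eta)$ does not depend on $t$ when
$\eta\in\saws_n\setminus\saws_n^*$. Summing \eqref{erase} over $\saws_n$ and
using \eqref{top}, we get
\begin{equation}\label{first}
Z'(0)=\sum_{\eta\in\saws_n^*}p(\eta)\,\frac{D(A_n\setminus\eta)}{D_0(A_n)}
=\frac{D(A_n)}{D_0(A_n)}\sum_{\eta\in\saws_n^*}\hat p_n(\eta).
\end{equation}
It remains to show that
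\begin{equation}\label{second}
Z'(0)=\frac14\,h_n^2,\qquad \frac{D_0(A_n)}{D(A_n)}=\exp\{m(\loops_n)\}.
\end{equation}

Both formulas come from one involution. Cut a path into pieces at all its
visits to $\R$. Each piece is either a single step along $\R$ or lies, except
perhaps for its endpoints, in the open upper or lower half-plane. Call a piece
an \emph{arch} if it is not a step along $e$ and its endpoints are on opposite
sides of the line $\{\Re z=\frac12\}$. A piece takes an odd number of steps
along negative edges if and only if it is an arch in the lower half-plane.
Therefore, on paths that have an arch, \emph{reflecting the first arch in $\R$
is an involution that changes the sign of $q_t$}. It does not change the visits
to $\R$. Since $A_n$ is symmetric about $\R$, it preserves $\paths_n$, and it
also preserves the set of loops in $\loops_n$ rooted on $\R$.

Only the paths with exactly one step along $e$ contribute to $Z'(0)$, and those
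with an arch cancel in pairs. The remaining paths are precisely the
concatenations of a path from the left side to $0$ avoiding $H_+$, the step
$[0,1]$, and a path from $1$ to the right side avoiding $H_-$. For these,
$q_t(\omega)=t\,p(\omega)$. The choices for the last part have total weight
$h_n$. So do the choices for the first part, by reversal and the symmetry
$z\mapsto1-z$. This proves the first formula in \eqref{second}.

By \eqref{det},
\[ \log\frac{D_0(A_n)}{D(A_n)}=\sum_{l\subset A_n}\frac{p(l)-q_0(l)}{|l|}. \]
A loop $l\notin\loops$, rerooted on $\R$ if it meets $\R$, has no arch and no
step along $e$. Hence $q_0(l)=p(l)$. A loop in $\loops_n$ rooted on $\R$ has an
arch unless it uses $e$, in which case $q_0(l)=0$. Hence \eqref{reroot} and the
involution give $\sum_{l\in\loops_n}q_0(l)/|l|=0$. The displayed sum therefore
equals $m(\loops_n)$.
\end{proof}

Theorem \ref{main} follows from this identity and the estimates
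$h_n^2\asymp n^{-1}$ and $\exp\{m(\loops_n)\}\asymp n^{1/4}$, which are
Propositions \ref{escape} and \ref{mass} below.

\section{Estimate on the escape probability}\label{escapesec}

We write $\|z\|=\max\{|\Re z|,|\Im z|\}$.

\begin{proposition}\label{escape}
$h_n\asymp n^{-1/2}$.
\end{proposition}

\begin{proof}
Stop the walk when it reaches $\{|\Im z|=n\}$. Let $u$ and $v$ be the
probabilities that it avoids $H_-$ at all positive times, when started at $1$
and at $0$ respectively. By translation, $u$ is also the probability that the
walk from $0$ avoids $(-\infty,-1]$. Thus $v\leq u$, and a first step to the
right shows that $v\geq u/4$.

Consider the paths that meet $\R$, have both endpoints in $\{|\Im z|=n\}$, and
otherwise lie in $\{|\Im z|<n\}$. We find their total weight, up to horizontal
translation, in two ways. First translate each path so that its \emph{first}
point on $\R$ is $0$, and cut it at its first visit to $0$. The initial part,
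reversed, never returns to $\R$, and the final part is unrestricted. By gambler's
ruin, the total weight is $\frac12\cdot\frac1n$. Now translate each path so that
its \emph{leftmost} point on $\R$ is $0$, and again cut at the first visit to
$0$. The reversed initial part avoids $H_-$ at positive times, and the final part
avoids $(-\infty,-1]$. Hence
\[ uv=\frac1{2n}, \]
and so $u\asymp n^{-1/2}$. We finish by showing that $h_n/4\leq u\leq4h_n$.

Let $z$ be a point on the right side of $A_n$. The walk from $z$ leaves the
square $\{z':\|z'-z\|<n\}$ through each side with probability $1/4$, and it
cannot meet $H_-$ on the way. The top or the bottom of this square lies in
$\{|\Im z'|\geq n\}$. The strong Markov property gives $u\geq h_n/4$.

The square $U=\{z:\|z-1\|<n\}$ is contained in $A_n$ and has the same right side.
The paths from $1$ that are stopped on leaving $U$ and avoid $H_-$ have total
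weight at least $u$. Those that end on the right side have weight at most $h_n$.
Let $\Sigma$ be one of the other three sides. There is a diagonal or vertical
line through $1$ such that reflection in it preserves $U$ and takes $\Sigma$ to
the right side. Both $\Sigma$ and $H_-$ lie on the same side of this line. Given
one of our paths ending on $\Sigma$, reflect the part after its last visit to
the line. The new path ends on the right side and still avoids $H_-$. This map
is injective and preserves weight, so $u\leq4h_n$.
\end{proof}

\section{Estimate on the loop measure}\label{masssec}

We first replace the restriction to $A_n$ by a factor $s$ for each step. The
measure can then be found exactly. From now on $S$ starts at the origin.

\begin{proposition}\label{exact}
Let $0<s<1$, and define $\alpha,\beta\in(0,1)$ by $\alpha+\alpha^{-1}=4/s-2$ and
$\beta+\beta^{-1}=4/s+2$. Then
\[ \mu(s):=\sum_{l\in\loops}s^{|l|}\,m(l)
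=-\frac14\log\big[(1-\alpha^2)(1-\alpha\beta)^2(1-\beta^2)\big]. \]
\end{proposition}

\begin{proof}
Let $T=\min\{j\geq1:S_j\in\R\}$ and $\kappa(x)=\E[s^T;S_T=x]$ for $x\in\Z$. The
function $\kappa$ is even, has total mass at most $s$, and satisfies
$\kappa(x)\leq s^{|x|}$. Let $\kappa_j$ be its $j$-fold convolution. For a
function $F$ on $\Z^r$, write
\[ \langle F\rangle_r=\sum_{x_1+\cdots+x_r=0}F(x_1,\ldots,x_r)\,
\kappa(x_1)\cdots\kappa(x_r). \]
Put $y_j=x_1+\cdots+x_j$ and $M_j=\max\{0,y_1,\ldots,y_j\}$, with $M_0=0$. If a
loop rooted at $0$ returns to $\R$ successively at $y_1,\ldots,y_r=0$, then
exactly $\max_j y_j-\min_j y_j$ of its horizontal translates belong to $\loops$.
By \eqref{reroot} and the evenness of $\kappa$,
\begin{equation}\label{range}
\mu(s)=\sum_{r\geq1}\frac2r\,\langle M_r\rangle_r.
\end{equation}

We evaluate $\langle M_r\rangle_r$ by Dyson's argument, as given in \cite{Kac}.
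Fix $1\leq j\leq r$. If $y_j\leq0$, then $M_j=M_{j-1}$. If $y_j>0$, then
$M_j=x_1+M'_{j-1}$, where $M'_{j-1}$ is defined like $M_{j-1}$ but from
$x_2,\ldots,x_j$. Permuting $x_1,\ldots,x_j$ changes neither $y_j$ nor the
weights. So on $\{y_j>0\}$ the contributions of $M'_{j-1}$ and $M_{j-1}$ are
equal, and $x_1$ may be replaced by $y_j/j$. This gives
\[ \langle M_j-M_{j-1}\rangle_r=\frac1j\,\langle y_j\,1\{y_j>0\}\rangle_r. \]
The right side vanishes for $j=r$, and equals
$j^{-1}\sum_{x\geq1}x\,\kappa_j(x)\,\kappa_{r-j}(x)$ for $j<r$. Sum over $j$,
substitute in \eqref{range}, and put $k=r-j$. We obtain
\begin{equation}\label{kac}
\mu(s)=\sum_{x\geq1}x\sum_{j,k\geq1}\frac{2\,\kappa_j(x)\,\kappa_k(x)}{j(j+k)}
=\sum_{x\geq1}x\,b(x)^2,\qquad b(x):=\sum_{j\geq1}\frac{\kappa_j(x)}{j},
\end{equation}
where we symmetrized using $\frac1{j(j+k)}+\frac1{k(j+k)}=\frac1{jk}$.

Let $\phi(\theta)=\sum_x\kappa(x)e^{ix\theta}$. Then $b(x)$ is the coefficient of
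$e^{ix\theta}$ in $-\log(1-\phi(\theta))$. Decomposing paths at their visits to
$\R$, we have
\begin{align*}
\frac1{1-\phi(\theta)}
&=\sum_{k\geq0}s^k\,\E\big[e^{i\theta\Re S_k};\ \Im S_k=0\big]
=\frac1{2\pi}\int_0^{2\pi}\frac{d\psi}{1-\frac s2(\cos\theta+\cos\psi)}\\
&=\Big[\Big(1-\frac s2\cos\theta\Big)^2-\frac{s^2}4\Big]^{-1/2}
=\frac{4\sqrt{\alpha\beta}/s}{|1-\alpha e^{i\theta}|\,|1-\beta e^{i\theta}|}.
\end{align*}
Since $-\log|1-\alpha e^{i\theta}|=\sum_{x\geq1}x^{-1}\alpha^x\cos x\theta$, it
follows that $b(x)=(\alpha^x+\beta^x)/(2x)$ for $x\geq1$. By \eqref{kac},
\[ \mu(s)=\frac14\sum_{x\geq1}\frac{(\alpha^x+\beta^x)^2}{x}, \]
and expanding the square gives the formula.
\end{proof}

Killing the walk after about $n^2$ steps has the same effect as killing it on
leaving $A_n$, up to a bounded error. This gives the last estimate that we need.

\begin{proposition}\label{mass}
For all $n\geq1$, $\ \big|m(\loops_n)-\frac14\log n\big|\leq c$.
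\end{proposition}

\begin{proof}
Choose $s$ with $4/s=4+n^{-2}$. Then $\beta\leq1/5$, $\alpha\geq1/3$ and
$(1-\alpha)^2=\alpha/n^2$. Proposition \ref{exact} gives
$\mu(s)=\frac14\log n+O(1)$. Moreover,
\[ |m(\loops_n)-\mu(s)|\leq\sum_{k\geq 2\text{ even}}d_k,\qquad
d_k:=\frac1k\sum_{l\in\loops,\ |l|=k}p(l)\,\big|1\{l\subset A_n\}-s^k\big|. \]
It suffices to prove that $d_k\leq c\min\{n^{-2},\,n^2k^{-2}\}$, since we can sum
the first bound over $k\leq n^2$ and the second over $k>n^2$.

Let $k$ be even and let $\rho=\max_{j\leq k}\|S_j\|$. On the event $\{S_k=0\}$,
time reversal exchanges the two halves of the walk. The Markov property at time
$k/2$ and Doob's inequality therefore give, for $a=2,4$,
\begin{equation}\label{moment}
\E[\rho^a;S_k=0]\leq2\,\E\Big[\max_{j\leq k/2}\|S_j\|^a\Big]\,
\max_z\Prob\{S_{k/2}=z\}\leq c\,k^{a/2-1}.
\end{equation}

If the translate $l=z+S[0,k]$ belongs to $\loops$, then $\|z\|\leq\rho$. So there
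are at most $9\rho^2$ such translates, and they all lie in $A_n$ if $2\rho<n$.
For each of them,
\[ \big|1\{l\subset A_n\}-s^k\big|\leq1\{2\rho\geq n\}+(1-s^k)
\leq\frac{4\rho^2+k}{n^2}. \]
By \eqref{moment},
\[ d_k\leq\frac{9}{k\,n^2}\,\E\big[4\rho^4+k\rho^2;\ S_k=0\big]\leq\frac c{n^2}. \]
On the other hand, at most $4n^2$ translates of any loop lie in $A_n$, and
$s^k\leq4n^2/k$ by Bernoulli's inequality. Hence
\[ d_k\leq\frac1k\Big(4n^2\,\Prob\{S_k=0\}+9s^k\,\E[\rho^2;S_k=0]\Big)
\leq\frac{c\,n^2}{k^2}. \]
This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\end{document}
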